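\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\val{val}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\con}{\mathbf{cr}}

\begin{document}

\title{Tropical Jucys covers via self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hahn and Lewanski which computes monotone and strictly monotone double Hurwitz numbers by tropical covers with Gromov-Witten vertex multiplicities. The Leibniz rule shows how the multiplicity of a vertex depends on its incoming edges, and self-adjointness forces the same dependence on its outgoing edges. The remaining constant is a product of two geometric sums.
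\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Double Hurwitz numbers count the ways of passing from one conjugacy class of the symmetric group to another by a sequence of transpositions. Cavalieri, Johnson and Markwig \cite{CJM} turned this count into a sum over trivalent tropical covers by recording how cycles are cut and joined. Vertices of higher valence and genus enter when one tropicalises the Gromov-Witten theory of curves \cite{OP}, as was done in \cite{CJMR}.

Requiring the larger entries of the transpositions to increase weakly, or strictly, gives the \textit{monotone} and \textit{strictly monotone} Hurwitz numbers \cite{GGN,ALS}. Their first tropical descriptions used graphs with additional labels and colours \cite{DK,Hahn}. Hahn and Lewanski \cite[Theorem 4.1]{HL} then found a formula without these decorations, whose vertex multiplicities are one-point Gromov-Witten invariants of $\PP$. Their proof rewrites power sums of contents as fermionic operators by a result of Lascoux and Thibon \cite{LT}, expands these by the vertex operator formula of the boson-fermion correspondence, and applies Wick's theorem. The recent extension to weighted Hurwitz numbers \cite{HOW} relies on the same expansion and on Wick's theorem.

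The purpose of this note is to prove the formula without these three tools. Consider the operator which multiplies a Schur function by the sum of $e^{zc}$ over its contents $c$. By a Leibniz rule, it acts on a product of power sums by removing some of the factors, at the price of $2\sinh(kz/2)$ for each factor $p_k$, and inserting a function which depends only on their total degree. This is a tropical vertex of which only the incoming side is known. But the operator is diagonal in an orthonormal basis, hence self-adjoint, and so the outgoing side must mirror the incoming one. Applying the operator repeatedly then draws the covers, one vertex at a time.

The argument uses three textbook facts on symmetric functions. As in \cite{HL}, we also quote the values of the two integrals that occur in the statement. They serve only to recognise the vertex weight once it has been computed.

\subsection{Structure of the paper}
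Section \ref{sec:pre} fixes the definitions and lists the quoted facts. Section \ref{sec:fac} shows that the weight of a vertex factorises over its edges. In section \ref{sec:trop} we state and prove the theorem, and compare the argument with earlier ones.

\section{Preliminaries}
\label{sec:pre}
A \textit{tuple} $x$ is a finite ordered list of positive integers, with sum $|x|$ and length $\ell(x)$. For a set of indices $I$, we write $x_I$ for the corresponding subtuple and $x_{I^c}$ for its complement. The group of permutations of the indices which preserve $x$ is $\Aut(x)$. We put
\[
\varsigma(z)=e^{z/2}-e^{-z/2},\qquad \cS(z)=\frac{\varsigma(z)}{z},\qquad
\varsigma_x=\prod_i\varsigma(x_iz),\qquad \cS_x=\prod_i\cS(x_iz).
\]

\subsection{Symmetric functions}
Let $s_\rho$ be the Schur functions, $p_k$ the power sums, and $p_x=\prod_i p_{x_i}$. We need the following facts \cite[I.3 and I.4]{Mac}.
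\begin{itemize}
\item[\textit{i).}] A symmetric function of degree at most $N$ is determined by its restriction to $N$ variables $t_1,\dots,t_N$. With $\Delta=\prod_{i<j}(t_i-t_j)$, we have
\begin{equation}\label{eq:alt}
\Delta\, s_\rho=\det\big(t_i^{\,\rho_j+N-j}\big)_{i,j=1}^N .
\end{equation}
\item[\textit{ii).}] The $s_\rho$ form an orthonormal basis for the Hall inner product. The power sums indexed by partitions form an orthogonal basis, with
\begin{equation}\label{eq:pair}
\langle p_x,p_y\rangle=\prod_j y_j\cdot\#\{\text{bijections $\phi$ of the index sets with $x_{\phi(j)}=y_j$ for all $j$}\}.
\end{equation}
As $y$ has $\ell(y)!/|\Aut(y)|$ distinct rearrangements, a homogeneous $f$ of degree $n$ expands as the sum over tuples
\begin{equation}\label{eq:expand}
f=\sum_{|y|=n}\frac{\langle f,p_y\rangle}{\ell(y)!\,\prod_j y_j}\,p_y .
\end{equation}
\item[\textit{iii).}] A single power sum is an alternating sum of hooks:
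\begin{equation}\label{eq:hooks}
p_n=\sum_{a=0}^{n-1}(-1)^a s_{(n-a,1^a)}.
\end{equation}
\end{itemize}

\subsection{Hurwitz numbers in terms of symmetric functions}
Let $\con^\rho$ be the multiset of the contents $j-i$ of the boxes $(i,j)$ of a partition $\rho$. We treat both enumerations at once, setting $\epsilon=1$ in the monotone case and $\epsilon=-1$ in the strictly monotone case. For partitions $\mu,\nu$ of the same size, define
\begin{equation}\label{eq:defH}
\cD s_\rho=\prod_{c\in\con^\rho}(1-\epsilon uc)^{-\epsilon}\;s_\rho,
\qquad\qquad
H^\bullet_{\mu,\nu}(u)=\frac{\langle \cD p_\mu,p_\nu\rangle}{\prod_i\mu_i\prod_j\nu_j}.
\end{equation}
The parts of $\mu$ and $\nu$ are regarded as labelled. The connected series $H^\circ$ are determined recursively by the inclusion-exclusion relation
\begin{equation}\label{eq:conn}
H^\bullet_{\mu,\nu}=\sum_{\mathcal B}\prod_{B\in\mathcal B}H^\circ_{\mu_B,\nu_B},
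\end{equation}
where $\mathcal B$ runs over the set partitions of the $\ell(\mu)+\ell(\nu)$ parts into blocks $B$ with $|\mu_B|=|\nu_B|$. The connected Hurwitz numbers $h^{\le,\circ}_{g;\mu,\nu}$ (for $\epsilon=1$) and $h^{<,\circ}_{g;\mu,\nu}$ (for $\epsilon=-1$) are the coefficients of $u^b$ in $H^\circ_{\mu,\nu}$, where
\[
b=2g-2+\ell(\mu)+\ell(\nu).
\]

\begin{remark}
This is the definition of \cite[Section 2.2]{HL}, where $s_\rho$ is written as a semi-infinite wedge $v_\rho$ and $p_\mu$ as $\prod_i\alpha_{-\mu_i}v_\emptyset$. Indeed, $\alpha_{-k}$ raises one factor of a wedge by $k$ in all possible ways, and $\alpha_k$ is its adjoint. In degrees up to $N$ only the first $N$ factors can move. Writing them as the determinant \eqref{eq:alt} turns $\alpha_{-k}$ into multiplication by $t_1^k+\dots+t_N^k$.
\end{remark}

\subsection{Gromov-Witten invariants}
Two integrals appear in the statement of the theorem. The first is the connected one-point invariant of $\PP$ relative to profiles $x,y$ with $|x|=|y|>0$. By \cite[Theorem 2]{OP}, for $k=2g-2+\ell(x)+\ell(y)$,
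\begin{equation}\label{eq:OP}
\big\langle y,\tau_k(\pt),x\big\rangle^{\PP,\circ}_{g}
:=\int_{[\Mbar_{g,1}(\PP,y,x,|x|)]^{\mathrm{vir}}}\psi^k\,\mathrm{ev}^*(\pt)
=\frac{1}{|\Aut(x)||\Aut(y)|}\,[z^{2g}]\frac{\cS_x\cS_y}{\cS(z)}.
\end{equation}
The second is the one-point invariant of degree zero, which equals $1$ for $g=0$ by convention. By \cite{FP},
\begin{equation}\label{eq:FP}
\big\langle\tau_{2g-2}(\pt)\big\rangle^{\PP,\circ}_{g}
=(-1)^g\int_{\Mbar_{g,1}}\lambda_g\psi^{2g-2}=[z^{2g}]\frac1{\cS(z)} .
\end{equation}

\subsection{Tropical covers}
Fix points $P_1<P_2<\cdots$ on $\PP_{\mathrm{trop}}=\mathbb R$.

\begin{definition}
A \textit{tropical cover of type $(\mu,\nu)$} is a map $\pi\colon\Gamma\to\mathbb R$ from a possibly disconnected metric graph, affine of positive integer slope $\omega_e$ (the \textit{weight}) on each edge $e$, with the following data and properties.
\begin{itemize}
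\item[\textit{i).}] The ends going to $-\infty$ are labelled by the parts of $\mu$, and those going to $+\infty$ by the parts of $\nu$. The weight of an end is the corresponding part.
\item[\textit{ii).}] The vertices are $v_1,\dots,v_l$ for some $l\ge0$, and $\pi(v_i)=P_i$.
\item[\textit{iii).}] At each vertex $v$, the weights $x_v^-$ of the incoming (left) edges and the weights $x_v^+$ of the outgoing (right) edges satisfy $|x_v^-|=|x_v^+|>0$.
\item[\textit{iv).}] Each vertex carries a pair $(g_1^v,g_2^v)\in\mathbb Z_{\ge0}^2$. Its genus is $g(v)=g_1^v+g_2^v$, and the integer $\lambda_v=\val(v)+2g(v)-2$ is positive.
\end{itemize}
Isomorphisms commute with $\pi$ and preserve all these data. We write $\lambda=(\lambda_{v_1},\dots,\lambda_{v_l})$, so that $\ell(\lambda)=l$. The \textit{genus} of a connected cover is $h^1(\Gamma)+\sum_v g(v)$.
\end{definition}

The weights determine the lengths of the edges, so a cover is just a decorated graph. A component without vertices is called a \textit{line}; it is both a left and a right end. With $E(\Gamma)$ the set of bounded edges, we define the edge factor
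\[
\Omega(\pi)=\prod_{e\in E(\Gamma)}\omega_e\prod_{e\text{ line}}\omega_e^{-1}.
\]
For a connected cover with at least one vertex, this is simply $\prod_{e\in E(\Gamma)}\omega_e$.

\section{Factorisation}
\label{sec:fac}
This section contains the only computation of the proof. Put $q=e^z$, and define an operator $\cC$ and homogeneous symmetric functions $K_n$ of degree $n\ge1$, with coefficients in $\mathbb Q((z))$, by
\[
\cC s_\rho=\Big(\sum_{c\in\con^\rho}q^c\Big)s_\rho,
\qquad\qquad
K_n=\frac{\cC p_n}{\varsigma(nz)} .
\]
Since the $s_\rho$ are orthonormal, $\cC$ is self-adjoint.

\subsection{Leibniz rule: the incoming edges}

\begin{lemma}\label{lem:in}
For every tuple $x$ we have $\displaystyle\ \cC p_x=\sum_{I\neq\emptyset}\varsigma_{x_I}\,K_{|x_I|}\,p_{x_{I^c}}$.
\end{lemma}

\begin{proof}
Work in $N\ge|x|$ variables, let $T_i$ be the substitution $t_i\mapsto qt_i$, and put $\kappa=q^{N-1}(q-1)$. All monomials of the determinant \eqref{eq:alt} have the same set of exponents. Hence $\Delta s_\rho$ is an eigenvector of $\sum_iT_i$, with eigenvalue
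\[
\sum_{j=1}^N q^{\rho_j+N-j}=\sum_{j=1}^N q^{N-j}+\kappa\sum_{c\in\con^\rho}q^c ;
\]
the equality holds because row $j$ has contents $1-j,\dots,\rho_j-j$. The first sum on the right is the eigenvalue of $\Delta$. So for $f=s_\rho$, and by linearity for every symmetric $f$ of degree at most $N$,
\begin{equation}\label{eq:leibniz}
\kappa\Delta\cdot\cC f=\sum_i T_i(\Delta f)-f\sum_iT_i\Delta=\sum_i(T_i\Delta)(T_if-f).
\end{equation}
Now $T_i$ is multiplicative and $T_ip_k=p_k+\varsigma(kz)(q^{1/2}t_i)^k$. Therefore
\[
\kappa\Delta\cdot\cC p_x=\sum_{I\ne\emptyset}\varsigma_{x_I}\Big(\sum_i(q^{1/2}t_i)^{|x_I|}\,T_i\Delta\Big)p_{x_{I^c}}.
\]
Applied to the tuple with the single entry $|x_I|$, this same identity says that the bracket equals $\kappa\Delta\cdot K_{|x_I|}$. Cancel $\kappa\Delta$.
\end{proof}

\subsection{Self-adjointness: the outgoing edges}

\begin{lemma}\label{lem:out}
For every tuple $y$ with $|y|=n\ge 1$ we have $\langle K_n,p_y\rangle=\varsigma_y/\varsigma(z)^2$.
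\end{lemma}

\begin{proof}
By \eqref{eq:pair}, $p_n$ is orthogonal to every product of two homogeneous symmetric functions of positive degree. So when $\cC p_y$ is expanded by lemma \ref{lem:in} and paired with $p_n$, only the term with $I^c=\emptyset$ survives. By self-adjointness,
\[
\varsigma(nz)\langle K_n,p_y\rangle=\langle\cC p_n,p_y\rangle=\langle p_n,\cC p_y\rangle
=\varsigma_y\langle p_n,K_n\rangle=\frac{\varsigma_y}{\varsigma(nz)}\langle p_n,\cC p_n\rangle .
\]
The hook $(n-a,1^a)$ has contents $j-a$ for $0\le j<n$. Thus \eqref{eq:hooks} gives
\[
\langle p_n,\cC p_n\rangle=\sum_{a=0}^{n-1}q^{-a}\sum_{j=0}^{n-1}q^{j}=\frac{\varsigma(nz)^2}{\varsigma(z)^2}.\qedhere
\]
\end{proof}

\subsection{Both sides of the vertex}

\begin{proposition}\label{prop:vertex}
For every tuple $x$ we have
\[
\cC p_x=\sum_{I\ne\emptyset}\ \sum_{|y|=|x_I|}\frac{\prod_{i\in I}x_i}{\ell(y)!}\;
z^{|I|+\ell(y)-2}\,\frac{\cS_{x_I}\cS_y}{\cS(z)}\cdot\frac1{\cS(z)}\;p_y\,p_{x_{I^c}} .
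\]
\end{proposition}

\begin{proof}
In lemma \ref{lem:in}, expand $K_{|x_I|}$ by \eqref{eq:expand} and lemma \ref{lem:out}, and write $\varsigma(kz)=kz\,\cS(kz)$.
\end{proof}

\section{Tropicalisation}
\label{sec:trop}
The correspondence theorem now follows by iterating proposition \ref{prop:vertex}.

\begin{theorem}[{\cite[Theorem 4.1]{HL}}]\label{thm:main}
For all $g\ge0$ and all partitions $\mu,\nu$ of an integer $d>0$,
\begin{align*}
h^{\le,\circ}_{g;\mu,\nu}&=\sum_{\pi}\frac{1}{|\Aut(\pi)|}\,\frac{1}{\ell(\lambda)!}\;\Omega(\pi)\prod_{v}m_v,\\
h^{<,\circ}_{g;\mu,\nu}&=\sum_{\pi}\frac{1}{|\Aut(\pi)|}\,\frac{1}{\ell(\lambda)!}\;\Omega(\pi)\prod_{v}(-1)^{1+\val(v)}m_v .
\end{align*}
Here $\pi$ runs over the isomorphism classes of connected tropical covers of type $(\mu,\nu)$ and genus $g$. These satisfy $|\lambda|=b$, and so have at most $b$ vertices. The multiplicity of a vertex is
\[
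m_v=(\lambda_v-1)!\,|\Aut(x_v^+)|\,|\Aut(x_v^-)|\;
\big\langle x_v^+,\tau_{2g_1^v-2+\val(v)}(\pt),x_v^-\big\rangle^{\PP,\circ}_{g_1^v}\;
\big\langle\tau_{2g_2^v-2}(\pt)\big\rangle^{\PP,\circ}_{g_2^v}.
\]
\end{theorem}

\begin{proof}
\textit{One vertex.} We have $-\epsilon\log(1-\epsilon uc)=\sum_{k\ge1}\epsilon^{k+1}u^kc^k/k$ and $c^k/k=(k-1)!\,[z^k]q^c$. Comparing eigenvalues gives
\[
\cD=e^{\cW},\qquad\qquad \cW=\sum_{k\ge1}\epsilon^{k+1}u^k(k-1)!\,[z^k]\,\cC .
\]
The series $\cS_{x_I}\cS_y/\cS(z)$ and $1/\cS(z)$ in proposition \ref{prop:vertex} are even. Their coefficients of $z^{2g_1}$ and $z^{2g_2}$, respectively, are given by \eqref{eq:OP} and \eqref{eq:FP}. Hence
\begin{equation}\label{eq:W}
\cW p_x=\sum_{I,\,y,\,g_1,\,g_2}\frac{\prod_{i\in I}x_i}{\ell(y)!}\;\epsilon^{\lambda_v+1}u^{\lambda_v}m_v\;p_y\,p_{x_{I^c}},
\end{equation}
where $v$ is a vertex with incoming weights $x_I$, outgoing weights $y$ and genera $(g_1,g_2)$. The sum is subject to $|y|=|x_I|>0$ and $\lambda_v=|I|+\ell(y)+2g_1+2g_2-2\ge1$.

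\smallskip
\textit{Several vertices.} Expand $\langle\cW^lp_\mu,p_\nu\rangle$ by \eqref{eq:W}, and picture each factor $p_k$ of the current monomial as an open edge of weight $k$. At the start, the open edges are the labelled left ends. The $i$-th application of $\cW$ closes a non-empty set of open edges at a new vertex over $P_i$, chooses its genera, and opens an ordered list of outgoing edges. The final pairing \eqref{eq:pair} closes the remaining edges by labelling them with the parts of $\nu$. The terms of the expansion thus correspond bijectively to the isomorphism classes of covers with $l$ vertices, equipped with an ordering of the outgoing edges at each vertex.

A cover $\pi$ has $\prod_v\ell(x_v^+)!$ such orderings. The group $\Aut(\pi)$ permutes them freely, because every edge is either a labelled left end or outgoing at some vertex. So $\pi$ accounts for $\prod_v\ell(x_v^+)!/|\Aut(\pi)|$ equal terms, and the numerator cancels the factors $1/\ell(y)!$ of \eqref{eq:W}. Every edge contributes its weight exactly once, when it is closed. Dividing the product of all weights by $\prod_i\mu_i\prod_j\nu_j$ leaves $\Omega(\pi)$. Since $\cD=\sum_l\cW^l/l!$, we obtain
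\begin{equation}\label{eq:disc}
H^\bullet_{\mu,\nu}=\sum_\pi\frac{w(\pi)}{\ell(\lambda)!},
\qquad\qquad
w(\pi)=\frac{\Omega(\pi)}{|\Aut(\pi)|}\prod_v\epsilon^{\lambda_v+1}u^{\lambda_v}m_v,
\end{equation}
summed over all covers of type $(\mu,\nu)$. Finitely many of them contribute to each power of $u$.

\smallskip
\textit{Components.} By balancing, each component of a cover has left and right ends, of equal total weight. So the components define a set partition $\mathcal B$ as in \eqref{eq:conn}. No automorphism exchanges them, hence $w$ is multiplicative over components. A cover with given $\mathcal B$ amounts to a connected cover of type $(\mu_B,\nu_B)$ for each block, say with $l_B$ vertices, together with one of the $l!/\prod_Bl_B!$ ways of interleaving their vertices, where $l=\sum_B l_B$. This factor turns $1/l!$ into $\prod_B1/l_B!$. The sums of $w(\pi)/\ell(\lambda)!$ over connected covers therefore satisfy \eqref{eq:conn}, and so they are the series $H^\circ_{\mu,\nu}$.

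\smallskip
\textit{Genus.} A connected cover with $l\ge1$ vertices has $\sum_v\val(v)=2|E(\Gamma)|+\ell(\mu)+\ell(\nu)$ and $h^1(\Gamma)=|E(\Gamma)|-l+1$. Hence
\[
|\lambda|=2\Big(h^1(\Gamma)+\sum_vg(v)\Big)-2+\ell(\mu)+\ell(\nu),
\]
and this also holds for a line, where both sides vanish. Thus the coefficient of $u^b$ selects exactly the covers of genus $g$. Finally $\lambda_v\equiv\val(v)\pmod 2$, so $\epsilon^{\lambda_v+1}=\epsilon^{1+\val(v)}$.
\end{proof}

\begin{remark}\label{rem:conv}
We have made three conventions explicit.
\begin{itemize}
\item[\textit{i).}] The ends are labelled, as the normalisation \eqref{eq:defH} requires.
\item[\textit{ii).}] If $b=0$, then $g=0$ and $\mu=\nu=(d)$. The Hurwitz number is $1/d$, which is the edge factor of a line. In all other cases $\Omega(\pi)=\prod_{e\in E(\Gamma)}\omega_e$ in the theorem.
\item[\textit{iii).}] The last factor of $m_v$ is the Hodge integral taken with the sign in \eqref{eq:FP}. The statement in the 2018 arXiv version of \cite{HL} omits this sign, but the proof given there and the restatement in \cite{HL2} use the signed factor. Example \ref{ex:two} shows that the sign is needed.
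\end{itemize}
\end{remark}

\begin{remark}
The coefficients $\epsilon^{k+1}$ in $\cW$ may be replaced by arbitrary constants $A_k$. The proof then treats the content weight $\exp\big(\sum_kA_k(uc)^k/k\big)$, with vertex multiplicities $A_{\lambda_v}m_v$; compare \cite[Theorem 3.6]{HOW}.
\end{remark}

\subsection{Comparison with the arguments of \cite{HL,LT}}
The logarithm $\cW$ of $\cD$ is taken from \cite{HL}, where it appears as Newton's identities. In that paper each power sum of contents is next written as a combination of fermionic operators, and each of these is expanded by the boson-fermion correspondence. The two Gromov-Witten factors of $m_v$ come from these two separate steps. Here the fermionic operators do not occur, and both factors come at once from lemmas \ref{lem:in} and \ref{lem:out}.

As a statement, proposition \ref{prop:vertex} is known: it is equivalent to \cite[Proposition 3.3]{LT}. Identity \eqref{eq:leibniz}, which is Macdonald's difference operator \cite[VI.3]{Mac} at $q=t$, is also the starting point of Lascoux and Thibon. The factors $\varsigma(x_iz)$ in lemma \ref{lem:in} are those produced by the commutation relations of \cite{OP}. Lascoux and Thibon continue by acting on the Cauchy kernel and evaluating the rational sums $\sum_it_i^n\prod_{j\ne i}(qt_i-t_j)/(t_i-t_j)$. Lemma \ref{lem:out} avoids both steps by using lemma \ref{lem:in} a second time, from the other side. We have not found this use of self-adjointness in the literature. The reduction to hooks in its last line is familiar from one-part double Hurwitz numbers \cite{GJV}.

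Building covers from left to right is the method of \cite{CJM}, applied here to vertices of any valence. It takes the place of the tropical form of Wick's theorem used in \cite{CJMR,HL}.

We end with a small case in which an automorphism and both vertex genera contribute.

\begin{example}\label{ex:two}
Let $(g,\mu,\nu)=(1,(2),(2))$, so that $b=2$. From $p_2=s_{(2)}-s_{(1,1)}$ we get
\[
H^\circ_{\mu,\nu}=\tfrac14\big((1-\epsilon u)^{-\epsilon}+(1+\epsilon u)^{-\epsilon}\big),
\qquad\text{hence}\qquad h^{\le,\circ}_{1;(2),(2)}=\tfrac12,\qquad h^{<,\circ}_{1;(2),(2)}=0 .
\]
There are three covers.
\begin{enumerate}
\item Two trivalent vertices are joined by two edges of weight $1$. Both multiplicities are $1$ and $|\Aut(\pi)|=\ell(\lambda)!=2$, so the contribution is $\frac14$.
\item There is one bivalent vertex, with $(g_1,g_2)=(1,0)$. Then $m_v=[z^2]\,\cS(2z)^2/\cS(z)=\frac7{24}$.
\item There is one bivalent vertex, with $(g_1,g_2)=(0,1)$. Then $m_v=[z^2]\,1/\cS(z)=-\frac1{24}$.
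\end{enumerate}
Theorem \ref{thm:main} gives $\frac14+\epsilon\big(\frac7{24}-\frac1{24}\big)$, in agreement with both values.
\end{example}

\end{document}
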